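\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\def\G{\mathsf G}\def\g{\mathfrak g}\def\E{\mathbb E}\def\d{\mathrm d}
\def\R{\mathcal R}\def\cL{\mathcal L}\def\N{\mathcal N}
\def\sa{\mathsf a}\def\sB{\mathsf b}\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Law}{Law}\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Lip}{Lip}

\title{Second-Order Convergence of Kinetic Langevin Monte Carlo\\ on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong and Tao introduced a structure-preserving kinetic Langevin sampler on compact Lie groups and gave a bound $O(h^{1/2})$ for its $W_2$ bias at step size $h$. We show that the output of the same sampler has bias $O(\sqrt m\,h^2)$, where $m$ is the dimension of the group. The hypotheses are unchanged: the group is compact and the potential has a Lipschitz gradient. Neither convexity nor a third derivative is used, and every step size and friction are allowed. The constant is polynomial in a condition number and, on nonabelian groups, in $\log m$. The exponents of $h$ and $m$ are optimal. For the joint law of position and momentum, the bias is exactly of order $h$.
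\end{abstract}

\section{Introduction}

Kinetic Langevin Monte Carlo (KLMC) samples from a density by discretizing a diffusion with momentum. Without a Metropolis correction the discretization leaves a bias, and the order of this bias determines the cost of the algorithm.

In $\mathbb R^m$, second-order bounds for nonconvex potentials have relied on higher derivatives. Camrud, Durmus, Monmarch\'e and Stoltz \cite{CDMS} assume a log-Sobolev inequality and bounded third and fourth derivatives. Under convexity outside a ball, \cite{SW,LWY} obtain $W_1$ bias $O(mh^2)$ with a Lipschitz Hessian. With only a Lipschitz gradient they obtain $O(\sqrt m\,h)$, or $O(\sqrt m\,h^{3/2})$ for randomized schemes. Under a log-Sobolev inequality, a randomized midpoint scheme needs about $m^{1/3}$ steps \cite{ACZ}. The Euclidean result closest to ours is due to Chen, Chewi, Lu and Zhang \cite{CCLZ}. For strongly convex potentials with bounded Hessian, they show that a deterministic midpoint scheme has bias $O(\sqrt m\,h^2)$. Their proof combines Wasserstein contraction with the fact that the one-step error gains an order at stationarity.

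On manifolds, most quantitative results concern samplers without momentum \cite{CZS,BLST}. Kong and Tao \cite{KT} constructed a kinetic sampler on compact Lie groups. Their main theorem bounds its $W_2$ error by an exponentially decaying term plus $O(h^{1/2})$. (The quantity that their proof bounds by $O(h^{1/2})$ controls $W_2^2$, so the argument itself gives $h^{1/4}$.)

This paper determines the true order for that sampler. There are two obstacles. Without convexity the sampler need not contract in $W_2$, so a local error estimate at stationarity is not enough. Also, curvature acts on nearby trajectories with a strength that grows with their speed, and the speed is unbounded.

\subsection{A brief summary of main results}

Let $U:\G\to\mathbb R$ be the potential, $F:\G\to\g$ its left-trivialized gradient, and $\pi\propto e^{-U}\d g$ the target. Let $\N$ be the standard Gaussian law on the Lie algebra $\g$, and put $\nu_*=\pi\otimes\N$. With friction $\gamma>0$, $\eta=e^{-\gamma h}$ and independent $Z_k\sim\N$, the sampler is\footnote{This is the splitting defined and analyzed in \cite[Sec.~5]{KT}. The algorithm box in the introduction of that paper prints $\xi_k$ in the update of $g$.}
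\begin{equation}\label{alg}
\xi_{k+1}=\eta\xi_k-\frac{1-\eta}{\gamma}F(g_k)+\sqrt{1-\eta^2}\,Z_k,
\qquad g_{k+1}=g_k\exp(h\xi_{k+1}).
\end{equation}

\begin{theorem}[Informal version of Cor.~\ref{cor} and Thm.~\ref{lower}]
Let $\G$ be compact and connected, and let $F$ be Lipschitz. For all $\gamma>0$, $h>0$ and $k\ge0$,
\[
W_2(\Law(g_k),\pi)\le C_*\big(m+\E|\xi_0|^2\big)^{1/2}e^{-c_*kh}+C_*\sqrt m\,h^2 .
\]
Here $C_*$ and $c_*$ do not depend on $h$ or $k$. Their explicit dependence on $m$ is polylogarithmic, and there is none if $\G$ is abelian. Neither exponent in $\sqrt m\,h^2$ can be improved. For every nonconstant $U$, the bias of $\Law(g_k,\xi_k)$ is exactly of order $h$.
\end{theorem}

In particular, about $m^{1/4}\epsilon^{-1/2}$ steps give accuracy $\epsilon$ when the condition number is bounded. We do not claim that our powers of the condition number are optimal, or that the logarithms are necessary.

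The proof has two ingredients.
\begin{enumerate}
\item A flow that preserves $\nu_*$ reproduces the leading local error of the sampler, up to a displacement of order $\sqrt m\,h^3$. We control this displacement under arbitrary laws in terms of their entropy and Fisher information. This extends the gain of one order found in \cite{CCLZ} away from stationarity.
\item We couple the sampler to an auxiliary chain whose entropy decays, and steer that chain through its noise. Paying for such steering in entropy is an idea of \cite{ATW,GW}, developed for discretizations in \cite{ACZ}. Our steering is adapted to the group, and a weight on the velocity accounts for curvature.
\end{enumerate}
All proofs are in the appendices.

\section{Preliminaries}

The letters $c,C$ denote positive universal constants, and $x\lesssim y$ means $x\le Cy$.

\subsection{Lie group and Lie algebra}

\begin{assumption}[Geometry]\label{a1}
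$\G$ is a compact connected Lie group of dimension $m$, and $\g$ carries an inner product for which every $\ad_x$ is skew-adjoint.
\end{assumption}

The induced distance $d$ is bi-invariant, and the Ricci curvature is nonnegative. Let $D$ be the diameter. A curve has \emph{velocity} $x_t\in\g$ if $\dot g_t=g_tx_t$. For two curves, $g_t\hat g_t^{-1}$ has speed $|x_t-\hat x_t|$, so
\begin{equation}\label{curves}
d(g_t,\hat g_t)\le d(g_0,\hat g_0)+\int_0^t|x_s-\hat x_s|\,\d s .
\end{equation}
Write $X_xf(g)=\frac{\d}{\d t}f(ge^{tx})|_{t=0}$. For an orthonormal basis $(e_i)$ put $X_i=X_{e_i}$ and $\nabla f=(X_if)_i$. The gradient in a velocity variable $v\in\g$ is $\partial f=(\partial_if)_i$. For tensors, $|\cdot|$ is the Hilbert--Schmidt norm, and Lipschitz constants refer to this norm.

We measure curvature by the seminorm $\omega(x)=\|\ad_x\|_{\rm op}$ and the number $\Omega=(\E\,\omega(Z)^2)^{1/2}$, where $Z\sim\N$. Since $|\ad_x|^2=\E|[Z,x]|^2$,
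\begin{equation}\label{om}
\omega(x)\le|\ad_x|\le\Omega|x| .
\end{equation}
On a torus $\Omega=0$. On $\mathsf{SO}(n)$ with the trace inner product, $\Omega^2\lesssim n$.

\subsection{Assumptions on the potential function}

\begin{assumption}[$L$-smoothness]\label{a2}
$F=\nabla U$ satisfies $|F(g)-F(\hat g)|\le L\,d(g,\hat g)$.
\end{assumption}

These are the two assumptions of \cite{KT}, and they are in force throughout. Let $\lambda>0$ be a log-Sobolev constant of $\pi$:
\[
\KL(\rho\|\pi)\le\frac1{2\lambda}\int\Big|\nabla\log\frac{\d\rho}{\d\pi}\Big|^2\d\rho\qquad\text{for all }\rho .
\]
This is not a further hypothesis. Haar measure has constant at least $c/D^2$ \cite{W}, so the Holley--Stroock principle \cite{BGL} allows $\lambda=cD^{-2}e^{-LD^2/2}$.

\subsection{Scale of the inner product}

Define
\[
\sigma=\gamma+\frac L\gamma+\Omega,\qquad
\kappa=\max\Big\{1,\frac{\sigma^2}\lambda\Big\},\qquad
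\vartheta=\frac\sigma\gamma\times
\begin{cases}1&\G\text{ abelian},\\ \log(e\kappa m\sigma/\gamma)&\text{otherwise}.\end{cases}
\]
For the natural friction $\gamma=\sqrt L+\Omega$ we have $\sigma\le2\gamma$ and $\kappa\asymp1+(L+\Omega^2)/\lambda$. On $\G\times\g$ we use the squared distance $d^2(g,\hat g)+\sigma^{-2}|\xi-\hat\xi|^2$.

Multiplying the inner product by $\sigma^2$ replaces $(L,\lambda,\Omega,\gamma,h,\xi)$ by $(L/\sigma^2,\lambda/\sigma^2,\Omega/\sigma,\gamma/\sigma,\sigma h,\xi/\sigma)$. It multiplies distances by $\sigma$ and leaves $g_k,\kappa,\vartheta$ unchanged. We therefore \textbf{normalize $\sigma=1$}, except in Sec.~\ref{sglobal}, Sec.~\ref{sopt} and the proof of Thm.~\ref{lower}. Then $L\le\gamma\le1$ and $\Omega\le1$, and we may take $\lambda=1/\kappa$.

The \emph{entropy} of a law $\nu=f\nu_*$, or of a random variable with this law, means $\KL(\nu\|\nu_*)$. Its Fisher information in the velocity is $I(\nu)=\int|\partial\log f|^2\d\nu$.

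\section{Quantification of discretization error}

\subsection{The sampler as a symmetric splitting}

As for Euclidean splittings \cite{LMS}, a change of variable makes the scheme symmetric. Put $\tau=\frac2\gamma\tanh\frac{\gamma h}2$. Then \eqref{alg} reads
\begin{equation}\label{sym}
v_k=\xi_k-\tfrac\tau2F(g_k),\qquad
\xi_{k+1}=\eta v_k+\sqrt{1-\eta^2}\,Z_k-\tfrac\tau2F(g_k),\qquad
g_{k+1}=g_ke^{h\xi_{k+1}},
\end{equation}
and $0\le1-\tau/h\le\gamma^2h^2/12$. For use in the lower bound, we analyze \eqref{sym} for any $\tau$ with $0\le1-\tau/h\le(\sigma h)^2$. We write
\[
\sB=Lh^2+1-\tau/h\le2(\sigma h)^2 .
\]

\subsection{A divergence-free corrector}

The leading local error of \eqref{sym} is $hT$, where
\[
T(g,v)=\frac1h\int_0^hF(ge^{-tv})\,\d t-\frac{F(g)+F(ge^{-hv})}2
\]
is the error of the trapezoidal rule. When $F$ is only Lipschitz, $T$ can be of size $\sqrt m\,h$. Nevertheless, a perturbation of size $\sqrt m\,h^2$ turns it into a vector field that preserves $\nu_*$.

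\begin{lemma}[Corrector]\label{corr}
Let $U$ be smooth and $h\le\eps\le\min\{c,\kappa^{-1/2}\}$. Put $\sa=\eps^{-1/2}\sqrt m\,\sB$. There are smooth $q,r:\G\times\g\to\g$, with $r$ bounded and $q$ of linear growth, such that the flow
\begin{equation}\label{flow}
\dot g=-g\,q(g,v),\qquad\dot v=T(g,v)+r(g,v)
\end{equation}
preserves $\nu_*$. Moreover $\|q\|_{L^4(\nu_*)}\lesssim\sa$, and for every law $\nu$,
\begin{equation}\label{tilt}
\int(|q|^2+|r|^2)\,\d\nu\lesssim\sa^2+\eps^2\big(\KL(\nu\|\nu_*)+I(\nu)\big).
\end{equation}
\end{lemma}

Smoothness of $U$ is only qualitative here. We assume it until Sec.~\ref{sglobal}, and Appendix~\ref{tools} explains how to remove it.

\subsection{Local numerical error}

The next result says that the deterministic part of one step is close to an operation that does not increase entropy.

\begin{proposition}[Local error]\label{local}
Let $h,\eps,\sa$ be as in Lemma~\ref{corr}. Let $(g,w)$ have entropy $K<\infty$, and put $\xi=w-\frac\tau2F(g)$. Using independent extra randomness, one can construct $(g^+,v^+)$ and random variables $\Delta,\Delta',\Delta''\ge0$ with the following properties. For some number $J\ge0$, the entropy of $(g^+,v^+)$ is at most $K-J$, and
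\begin{gather}
d(g^+,ge^{h\xi})\le\Delta'+\Delta''\le\Delta,\qquad
|v^++\tfrac\tau2F(g^+)-\xi|\le\Delta,\label{l1}\\
\E\Delta^2\lesssim h^2(\sa^2+\eps^2K)+h\eps J,\label{l2}\\
\|\Delta''\|_{L^3}\lesssim h\sa,\qquad
\E\big[\big(\Omega+(\omega(\xi)-1)_+\big)\Delta'\big]\lesssim\Omega\big(h(\sa^2+K)+\eps J\big).\label{l3}
\end{gather}
\end{proposition}

Estimate \eqref{l3} is needed because, on a curved group, a position error made at high speed cannot be repaired at once.

\section{Convergence of the sampling algorithm in discrete time}

\subsection{Construction of coupling}

Take parameters $t_*,\eps,\beta$, and put
\[
n=\lceil t_*/h\rceil,\qquad n_0=\lfloor1/(200h)\rfloor,\qquad\bar\omega=400+\Omega\kappa^2m/\eps^2 .
\]
The parameters will be chosen so that
\begin{equation}\label{par}
t_*\ge1/\gamma,\qquad h\le\eps\le\min\{c,\kappa^{-1/2}\},\qquad0<\beta\le\tfrac12,\qquad\eta^{n-n_0}\bar\omega\le1 .
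\end{equation}
Block $j\ge0$ consists of the steps $jn+1,\dots,(j+1)n$. In a block $j\ge1$, the steps up to $k_*=(j+1)n-n_0$ are called \emph{waiting steps}.

Write $\sqrt{1-\eta^2}\,Z_k=\sqrt{1-\eta}\,(\sqrt\eta\,Z_k^1+Z_k^2)$ with independent $Z_k^1,Z_k^2\sim\N$. We construct an auxiliary chain $(g_k',w_k')$ and controls $u_k\in\g$ such that
\begin{equation}\label{inv}
w_k'-\tfrac\tau2F(g_k')=\xi_{k+1}+u_{k+1}.
\end{equation}
Draw $(g_0',w_0')\sim\nu_*$ independently of the sampler, and define $u_1$ by \eqref{inv}. Step $k\ge1$ has four parts.
\begin{enumerate}
\item \emph{Flight.} Apply Prop.~\ref{local} to $(g_{k-1}',w_{k-1}')$. Call the result $(\bar g_k,v_k')$, with associated quantities $\Delta_k,\Delta_k',\Delta_k'',J_k$.
\item \emph{Relocation.} Let $\rho=\Law(\bar g_k)$. Suppose $k$ is the first waiting step of its block at which $\KL(\rho\|\pi)$ exceeds half the entropy of $(\bar g_k,v_k')$. In that case let $\rho_\beta$ be the evolution of $\rho$ under overdamped Langevin dynamics for time $\beta$, and draw $g_k'$ given $\bar g_k$ from an optimal coupling of $\rho$ and $\rho_\beta$. At all other steps set $g_k'=\bar g_k$.
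\item \emph{Free refreshment.} Set $v_k''=\sqrt\eta\,v_k'+\sqrt{1-\eta}\,Z_k^1$.
\item \emph{Steered refreshment.} Set $w_k'=\sqrt\eta\,v_k''+\sqrt{1-\eta}\,Z_k^2+c_k$, where
\[
c_k=u_{k+1}-\eta(v_k'-v_k)+\tfrac\tau2\big(F(g_k')-F(g_k)\big).
\]
By \eqref{sym}, this restores \eqref{inv}.
\end{enumerate}

In block $0$ the control removes the initial velocity difference: $u_k=(1-(k-1)/n_0)_+u_1$. In later blocks $u_k=0$ on waiting steps, which lets friction slow the sampler down. The last $n_0$ steps then close the gap in position. Choose $\zeta$ measurably with $g_{k_*}'e^\zeta=g_{k_*}$ and $|\zeta|=d(g_{k_*}',g_{k_*})$. Set $u_{k_*+i}=\phi_i\zeta$ for $1\le i\le n_0$, where $\phi_i\propto i(n_0+1-i)$ and $h\sum_i\phi_i=1$. In every case $c_k$ is known before $Z_k^2$ is drawn.

\subsection{Local error propagation}

Let $K_j$ be the entropy of $(g_{jn}',w_{jn}')$, and put
\[
d_j=d(g_{jn},g_{jn}'),\qquad\Gamma_j=1+\omega(\xi_{jn+1})/\bar\omega,\qquad\mathsf D_j=\E[\Gamma_jd_j^2].
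\]
Within block $j$, let $\varrho$ be the distance moved in the relocation, or $0$ if there is none. Let $\bar d$ be the largest of $d_j$, $d(g_k,\bar g_k)$ and $d(g_k,g_k')$ over the block. With sums taken over the block, define
\begin{gather*}
\mathsf C=\sum_k\frac{\E|c_k|^2}{2(1-\eta)},\qquad\mathsf J=\sum_kJ_k,\qquad\mathsf R=\E\varrho^2,\qquad\mathsf m=\kappa^2m+\E|\xi_0|^2,\\
\Sigma_j=t_*^2\sa^2+2^{-j}\mathsf m,\qquad
\Xi=\mathsf R+t_*\eps\mathsf J+t_*^2\eps^2(K_j+\mathsf C)+\Sigma_j .
\end{gather*}

\begin{lemma}[Propagation over a block]\label{block}
There is a universal $C_0\ge1$ such that, under \eqref{par}, every block $j\ge1$ satisfies
\begin{align}
K_{j+1}+\tfrac12(\mathsf J+\mathsf R/\beta)&\le\big(1-\tfrac\beta{4\kappa}\big)K_j+\mathsf C,\label{b1}\\
\E\bar d^2+n\textstyle\sum_k\E\Delta_k^2&\le C_0(\mathsf D_j+\Xi),\label{b2}\\
\mathsf C&\le C_0t_*(\mathsf D_j+\Xi),\label{b3}\\
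\mathsf D_{j+1}&\le\tfrac14\mathsf D_j+C_0\Xi.\label{b4}
\end{align}
\end{lemma}

\subsection{Global sampling error in $W_2$}\label{sglobal}

We return to general $\sigma$. The initial law is arbitrary, subject to $\E|\xi_0|^2<\infty$. Write
\[
\mathcal T_k=C\kappa^{3/2}\vartheta^{1/2}\big(m+\E|\xi_0|^2\big)^{1/2}\exp\Big(-\frac{c\,\sigma kh}{\kappa\vartheta^2}\Big).
\]

\begin{theorem}[Nonasymptotic error bound]\label{main}
Under Assumptions~\ref{a1} and~\ref{a2}, if $\sigma h\le c\,\kappa^{-1/2}\vartheta^{-2}$, then the chain \eqref{sym} satisfies, for all $k\ge0$,
\[
\sigma W_2\big(\Law(g_k,v_k),\nu_*\big)\le\mathcal T_k+C\kappa^{5/4}\vartheta^3\sqrt m\,\sB .
\]
\end{theorem}

\begin{corollary}[Error of the sampler]\label{cor}
For $\sigma h\le c\,\kappa^{-1/2}\vartheta^{-2}$, the sampler \eqref{alg} satisfies
\begin{align*}
\sigma W_2(\Law(g_k),\pi)&\le\mathcal T_k+C\kappa^{5/4}\vartheta^3\sqrt m\,(\sigma h)^2,\\
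\sigma W_2(\Law(g_k,\xi_k),\nu_*)&\le2\mathcal T_k+\tfrac12\sqrt{Lm}\,h+C\kappa^{5/4}\vartheta^3\sqrt m\,(\sigma h)^2 .
\end{align*}
The first bound holds for every $h>0$ if $\kappa^{5/4}\vartheta^3$ is replaced by $\kappa^2\vartheta^4$.
\end{corollary}

For example, take $\gamma=\sqrt L+\Omega$, $\xi_0=0$ and any $g_0$, and decrease $\lambda$ if needed so that $\lambda\le\sigma^2$. Then $\sqrt\lambda\,W_2(\Law(g_k),\pi)\le\epsilon$ is reached after
\[
\widetilde O\big(\kappa^{3/2}+\kappa^{11/8}m^{1/4}\epsilon^{-1/2}\big)
\]
steps, where $\widetilde O$ hides logarithms of $\kappa$, $m$ and $1/\epsilon$.

\section{Optimality of the orders}\label{sopt}

\begin{theorem}[Lower bounds]\label{lower}
Let $U$ be nonconstant and consider the sampler \eqref{alg}.
\begin{enumerate}
\item For every $\gamma$ there is $c'>0$ such that $\liminf_kW_2(\Law(g_k,\xi_k),\nu_*)\ge c'h$ for all small $h$.
\item For every sufficiently large $\gamma$ there is $c'>0$ such that $\liminf_kW_2(\Law(g_k),\pi)\ge c'h^2$ for all small $h$.
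\item Let $\G$ be a product of $m$ unit circles, $U(x)=\sum_i\cos x_i$, and $(g_0,\xi_0)=(0,0)$. There are $\gamma,c',h_0>0$ independent of $m$ such that $\liminf_kW_2(\Law(g_k),\pi)\ge c'\sqrt m\,h^2$ for $h\le h_0$. Here $\sigma,\kappa,\vartheta$ do not depend on $m$.
\end{enumerate}
\end{theorem}

\appendix
\section{Notation and analytic tools}\label{tools}

Let $H_s$ be the semigroup generated by $\sum_iX_i^2$. It commutes with translations and with each $X_i$. The potentials $H_sU$ are smooth and satisfy Assumption~\ref{a2} with the same $L$. They converge to $U$ in $C^1$ as $s\to0$, and for small $s$ they have log-Sobolev constant $\lambda/2$. For fixed $k$, the corresponding iterates and targets converge in $W_2$. It therefore suffices to treat smooth $U$.

Since $\langle[F,x],y\rangle=X_{[x,y]}U=\langle X_xF,y\rangle-\langle X_yF,x\rangle$, we have
\begin{equation}\label{omF}
\omega(F)\le2L .
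\end{equation}
Integration by parts gives $\int|F|^p\d\pi\le L(m+p-2)\int|F|^{p-2}\d\pi$ for $p=2,4$. Hence $\|F\|_{L^2(\pi)}^2\le Lm$ and $\|F\|_{L^4(\pi)}\lesssim\sqrt m$. Also $|F|\le LD$, because $F$ vanishes somewhere.

For $u=(u_i)$, the adjoints of $\nabla$ and $\partial$ under $\nu_*$ are
\[
\nabla^*u=\sum_i(F_i-X_i)u_i,\qquad\delta u=\sum_i(v_i-\partial_i)u_i .
\]
Put $\cL=-\nabla^*\nabla$, $P_s=e^{s\cL}$ and $\R_\alpha=(\alpha-\cL)^{-1}$. These operators act on $g$ only, so they commute with $\partial$ and $\delta$. The Bakry--\'Emery curvature of $\cL$ is at least $-1$.

We use the following known results. The first three extend to Hilbert-valued functions, by summing over components or by Gaussian randomization.
\begin{itemize}
\item[(K1)] \emph{Reverse Poincar\'e inequalities} \cite[Sec.~4.7]{BGL}: $|\nabla H_sf|^2\le\frac1{2s}H_s|f|^2$ and $|\nabla P_sf|^2\le(1+\frac1{2s})P_s|f|^2$.
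\item[(K2)] \emph{Riesz transform} \cite{B,CD}: for $\alpha\ge1$ and $1<p<\infty$, the norm of $\nabla\R_\alpha^{1/2}$ on $L^p(\pi)$ is bounded in terms of $p$ alone.
\item[(K3)] \emph{Meyer's inequality} \cite[Sec.~1.5]{Nu}: $\|\delta u\|_{L^p(\N)}\lesssim\|u\|_{L^p(\N)}+\|\partial u\|_{L^p(\N)}$ for $p=2,4$.
\item[(K4)] \emph{Transport and entropy} \cite{OV}: $W_2^2\le2\kappa\KL$ relative to $\pi$ or $\nu_*$, and $W_2^2\le2\KL$ relative to $\N$. For $\rho_\beta=\rho P_\beta$,
\[
\KL(\rho_\beta\|\pi)\le e^{-2\beta/\kappa}\KL(\rho\|\pi),\qquad
W_2^2(\rho,\rho_\beta)\le\beta\big(\KL(\rho\|\pi)-\KL(\rho_\beta\|\pi)\big).
\]
\item[(K5)] \emph{Superposition} \cite[Thm.~8.2.1]{AGS}, applied after embedding $\G$ in a Euclidean space: a weakly continuous curve of laws that solves a continuity equation with a square-integrable vector field is the family of marginals of a random integral curve of that field.
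\end{itemize}
If $\nu$ has entropy $K$, then (K4), applied jointly or conditionally on $g$, gives
\begin{align}
\|f\|_{L^2(\nu)}&\le\|f\|_{L^2(\nu_*)}+\Lip(f)\sqrt{2\kappa K},\label{t1}\\
\|f\|_{L^2(\nu)}&\le\sup_g\|f(g,\cdot)\|_{L^2(\N)}+\Lip_v(f)\sqrt{2K}.\label{t2}
\end{align}
In particular,
\begin{equation}\label{mom}
\int(|v|^2+|F|^2)\,\d\nu\lesssim m+\kappa K .
\end{equation}

\begin{lemma}\label{diam}
$D\le8\kappa\sqrt m$.
\end{lemma}
\begin{proof}
Let $\rho_x$ be the heat kernel measure of $H_1$ started at $x$. Since the Ricci curvature is nonnegative, Laplacian comparison gives $\int d^2(x,\cdot)\,\d\rho_x\le2m$. By the Li--Yau inequality \cite{BGL}, the Fisher information of $\rho_x$ relative to Haar measure is at most $m/2$.

By homogeneity, $\KL(\rho_x\|\pi)$ equals $H_1U(x)$ plus a constant. At a maximizer $x$ we have $\int F\,\d\rho_x=0$, so $\int|F|^2\d\rho_x\le2m$. The log-Sobolev inequality now gives $\max_x\KL(\rho_x\|\pi)\le5\kappa m/2$. By (K4), every point mass is within $W_2$ distance $\sqrt{2m}+\kappa\sqrt{5m}$ of $\pi$.
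\end{proof}

\begin{lemma}\label{res}
For $\alpha\ge2$ and smooth Hilbert-valued $f$:
\begin{enumerate}
\item[(a)] $\|\nabla\R_\alpha f\|_\infty+\|\R_\alpha\nabla f\|_\infty\lesssim\alpha^{-1/2}\|f\|_\infty$;
\item[(b)] $\Lip(\R_\alpha f)\le2\alpha^{-1}\Lip f$ and $\Lip(\nabla\R_\alpha f)\lesssim\alpha^{-1/2}\Lip f$;
\item[(c)] $\nabla\R_\alpha$, $\nabla\R_\alpha\nabla$ and $\nabla\R_\alpha\nabla^*$ have norm at most $C$ on $L^4(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $[X_x,X_y]=X_{[x,y]}$ and the identity preceding \eqref{omF}, we get $\nabla\cL f=\cL\nabla f-\Theta\nabla f$. Here $\Theta_{ij}=X_jF_i$ has operator norm at most $1$. Hence
\begin{equation}\label{comm}
\R_\alpha\nabla f=\nabla\R_\alpha f+\R_\alpha\Theta\nabla\R_\alpha f .
\end{equation}
Integrating (K1) against $e^{-\alpha s}$ gives the first bound in (a), and \eqref{comm} gives the second.

For (b), let $\varphi=\R_\alpha f$ and $|x|=1$. By \eqref{comm}, $X_x\varphi=\R_\alpha(X_xf-X_{\Theta^\top x}\varphi)$. Thus $\alpha\Lip\varphi\le\Lip f+\Lip\varphi$, which is the first bound. Then (a) gives $|\nabla X_x\varphi|\lesssim\alpha^{-1/2}\Lip f$. Finally, $|X_x\nabla\varphi-\nabla X_x\varphi|\le|\ad_x|\Lip\varphi\le\Lip\varphi$.

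For (c), (K2) bounds $\nabla\R_\alpha$ by $C\alpha^{-1/2}$. With $p=4$ and $p=4/3$, it bounds $\nabla\R_\alpha\nabla^*=(\nabla\R_\alpha^{1/2})(\nabla\R_\alpha^{1/2})^*$. The operator $\R_\alpha^{1/2}$ is a constant multiple of $\int_0^\infty t^{-1/2}\R_{\alpha+t}\,\d t$. So by \eqref{comm}, the norm of $\R_\alpha^{1/2}\nabla-\nabla\R_\alpha^{1/2}$ is at most $C\int_0^\infty t^{-1/2}(\alpha+t)^{-3/2}\d t\lesssim1$. Hence $\nabla\R_\alpha\nabla=(\nabla\R_\alpha^{1/2})(\R_\alpha^{1/2}\nabla)$ is bounded as well.
\end{proof}

\section{Proof of Lemma~\ref{corr}}

Put $\sa_0=L\sqrt m\,h^2$, so that $\eps^{-1/2}\sa_0\le\sa$.

\paragraph{Pointwise bounds.}
Integration by parts in $t$ shows that $T=X_v\Psi$, where
\[
\Psi(g,v)=\frac1h\int_0^h\big(t-\tfrac h2\big)F(ge^{-tv})\,\d t .
\]
By \eqref{curves} and \eqref{omF},
\begin{equation}\label{Tb}
|T|\le Lh|v|,\quad\Lip_vT\le Lh,\quad\Lip_gT\le2L,\quad\omega(T)\le4L .
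\end{equation}
Likewise $|\Psi|\le Lh^2|v|$ and $\Lip_v\Psi\le Lh^2$.

A tilde will denote the action of $H_{h^2}$ in $g$. The functions $\tilde T,\tilde\Psi$ are given by the same formulas with $\tilde F$ in place of $F$, and they obey the same bounds. From $X_xX_i\tilde F=X_iH_{h^2}X_xF+X_{[x,e_i]}\tilde F$, (K1) and \eqref{om}, we get $\Lip(\nabla\tilde F)\lesssim L/h$.

The differential of the exponential map gives
\[
\partial_i[\tilde F(ge^{-tv})]=-t\,(X_{\Lambda(tv)e_i}\tilde F)(ge^{-tv}),\qquad\Lambda(x)=\int_0^1e^{s\ad_x}\d s .
\]
Here $\|\Lambda\|_{\rm op}\le1$, and $\Lip\Lambda\le1$ by Duhamel's formula and \eqref{om}. So for $t\le h$ the matrix $\partial[\tilde F(ge^{-tv})]$ has $\Lip_g\lesssim L$ and $\Lip_v\lesssim Lh$. Consequently the pairs $A=(\tilde\Psi,\partial\tilde\Psi)$ and $Y=(\tilde T,\partial\tilde T)$ satisfy
\begin{equation}\label{AY}
|A|\lesssim Lh^2(|v|+\sqrt m),\quad\Lip_vA\lesssim Lh^2,\quad|\partial A|\lesssim\sa_0,\quad\Lip_gY\lesssim1,\quad\Lip_vY\lesssim h .
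\end{equation}

\paragraph{The gain of one order.}
We claim that for $\alpha\ge2$,
\begin{equation}\label{gain}
\sup_g\|\R_\alpha Y(g,\cdot)\|_{L^2(\N)}\lesssim\alpha^{-1/2}\sa_0,\qquad
\|\nabla\R_\alpha Y\|_{L^4(\nu_*)}\lesssim\sa_0 .
\end{equation}
Differentiating $\tilde T=X_v\tilde\Psi$ in $v$ gives
\[
Y=(0,\nabla\tilde\Psi)+X_vA=(0,\nabla\tilde\Psi)+\delta(\nabla A)+\sum_iX_i\partial_iA .
\]
For the first term, both bounds follow from Lemma~\ref{res}(a),(c) at fixed $v$. For the second, move $\delta$ outside the operators in $g$ and use (K3). Then apply Lemma~\ref{res}(a),(c) to $A$ and $\partial A$.

For the third term, fix a unit tensor $z$. Then $\langle z,\R_\alpha\sum_iX_i\partial_iA\rangle$ is the trace of the $m\times m$ matrix $\R_\alpha\nabla\partial\langle z,A\rangle$. By Lemma~\ref{res}(a) and \eqref{AY}, this matrix has norm at most $C\alpha^{-1/2}Lh^2$. The trace costs a factor $\sqrt m$, which gives the first bound. For the second bound write
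\[
\sum_iX_i\partial_iA=-\nabla^*\partial A+\sum_iF_i\partial_iA .
\]
The last sum has norm at most $CLh^2|F|$, so Lemma~\ref{res}(c) applies. This proves \eqref{gain}.

\paragraph{Definition of the corrector.}
Let $\alpha=1/\eps$, and define
\[
\mathcal Q_0=\int_0^{h^2}H_s\,\d s,\qquad\mathcal Q=\mathcal Q_0+\R_\alpha H_{h^2},\qquad M_i=X_i\mathcal QT\in\g,\qquad q_i=\delta M_i .
\]
Then $\nabla^*M=-\cL\mathcal QT=T+r$, where
\[
r=\sum_iF_iX_i\mathcal Q_0T-\alpha\R_\alpha\tilde T .
\]
The functions $r,M,\partial M,\partial^2M$ are bounded, so $q$ and $\partial q$ grow at most linearly. The divergence of the field \eqref{flow} with respect to $\nu_*$ is $\nabla^*q-\delta(\nabla^*M)$. It vanishes because $\delta$ commutes with $F_i-X_i$. Hence the flow preserves $\nu_*$.

\paragraph{Bounds on $M$, $\partial M$ and $r$.}
By (K1) and \eqref{Tb}, the contributions of $\mathcal Q_0$ to $M$, $\partial M$ and $r$ are at most $CLh^2(|v|+\sqrt m+|F|)$. The rest of $(M,\partial M)$ is $\nabla\R_\alpha Y$. So (K3) and \eqref{gain} give $\|q\|_{L^4(\nu_*)}\lesssim\sa_0$.

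Now let $\nu$ have finite entropy $K$ and finite $I(\nu)$. By \eqref{mom} and $\kappa h^4\le\eps^2$, the contributions of $\mathcal Q_0$ have $L^2(\nu)$ norm at most $C(\sa_0+\eps\sqrt K)$. With $\alpha'=\eps^{-4}$, write
\[
\nabla\R_\alpha Y=\nabla\R_{\alpha'}Y+\int_\alpha^{\alpha'}\nabla\R_t^2Y\,\d t .
\]
The first term is $C\eps^2$-Lipschitz, by Lemma~\ref{res}(a),(b). By \eqref{t1} and \eqref{gain}, its $L^2(\nu)$ norm is at most $C(\sa_0+\eps\sqrt K)$.

The integral is $Ch$-Lipschitz in $v$. By \eqref{gain} and Lemma~\ref{res}(a) for $L^2(\N)$-valued functions, its $L^2(\N)$ norm is at most $C\sa_0\log(1/\eps)$ at every $g$. Similarly, $\alpha\R_\alpha\tilde T$ is $h$-Lipschitz in $v$ and has $L^2(\N)$ norm at most $C\eps^{-1/2}\sa_0$. Applying \eqref{t2} to these two functions yields
\begin{equation}\label{Mb}
\int(|M|^2+|\partial M|^2+|r|^2)\,\d\nu\lesssim\sa^2+\eps^2K .
\end{equation}

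\paragraph{Bound on $q$.}
Let $\mathsf s=\partial\log(\d\nu/\d\nu_*)$. Integrate by parts in $v$, use $\partial_jq_i=M_{ij}+\delta(\partial_jM_i)$, and integrate by parts again:
\begin{align*}
\int|q|^2\d\nu&=\int\sum_{ij}M_{ij}(\partial_jq_i+q_i\mathsf s_j)\,\d\nu\\
&=\int\Big(|M|^2+\langle q,M\mathsf s\rangle+\sum_{ijl}\partial_jM_{il}\,(\partial_lM_{ij}+M_{ij}\mathsf s_l)\Big)\d\nu .
\end{align*}
For a fixed unit vector $x$, (K1), Lemma~\ref{res} and \eqref{Tb} give
\[
|Mx|\le\Lip_g(\mathcal QT)\lesssim\eps,\qquad|\partial(Mx)|=|\nabla\mathcal Q\,\partial\langle T,x\rangle|\lesssim h\le\eps .
\]
By Young's inequality, $\int|q|^2\d\nu\lesssim\int(|M|^2+|\partial M|^2)\,\d\nu+\eps^2I(\nu)$. Together with \eqref{Mb}, this proves \eqref{tilt}.\qed

\section{Proof of Proposition~\ref{local}}

\paragraph{Construction.}
We build a random curve $z_t=(y_t,p_t)$, $-h\le t\le h$, with $z_{-h}=(g,w)$, and set $(g^+,v^+)=z_h$. On $[-h,0]$ it follows the Hamiltonian flow $\dot y=yp$, $\dot p=-F(y)$. This flow preserves $\nu_*$, so $z_0$ has entropy $K$.

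For $t\ge0$, let $\nu_t=f_t\nu_*$ be the law of the diffusion
\[
\d y=-yq\,\d t,\qquad\d p=(T+r-\eps p)\,\d t+\sqrt{2\eps}\,\d W_t
\]
started from $\Law(z_0)$. Then
\begin{equation}\label{diss}
\KL(\nu_t\|\nu_*)+\eps\int_0^tI(\nu_s)\,\d s\le K .
\end{equation}
To see this, alternate the flow \eqref{flow} and the Ornstein--Uhlenbeck part on short time intervals. The first preserves entropy and the second dissipates it at rate $\eps I$. These splittings converge in law to the diffusion, and both $\KL$ and $I$ are weakly lower semicontinuous.

Put $J=\eps\int_0^hI(\nu_t)\,\d t$ and $\mathsf s_t=\partial\log f_t$. The Fokker--Planck equation for $\nu_t$ is a continuity equation. By (K5), we can continue the curve from $z_0$ so that $z_t\sim\nu_t$ and
\[
\dot y=-yq,\qquad\dot p=T+r-\eps\mathsf s_t\qquad\text{on }[0,h].
\]
The entropy of $z_h$ is at most $K-J$. Define
\[
B=|p_0|+|F(y_0)|,\quad E_0=h\sB B,\quad E_1=\int_0^h|q(z_t)|\,\d t,\quad E_2=\int_0^h(|r|+\eps|\mathsf s_t|)(z_t)\,\d t .
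\]

\paragraph{Pathwise errors.}
On $[-h,0]$, Gronwall's inequality gives $|p_t|+|F(y_t)|\lesssim B$. Let $\xi^\circ=w-\frac h2F(g)$. For $0\le t\le h$,
\[
p_{t-h}=\xi^\circ+(\tfrac h2-t)F(g)+O(Lh^2B).
\]
The curve $g\,e^{t(h-t)F(g)/2}e^{t\xi^\circ}$ has velocity $\xi^\circ+(\frac h2-t)\Ad_{e^{-t\xi^\circ}}F(g)$. By \eqref{omF}, this differs from $p_{t-h}$ by $O(Lh^2B)$. So \eqref{curves} gives
\begin{equation}\label{e1}
d(y_0,ge^{h\xi^\circ})\lesssim Lh^3B .
\end{equation}
Also $d(y_{-t},y_0e^{-tp_0})\lesssim h^2B$ and $p_0=w-\int_0^hF(y_{-t})\,\d t$. The definition of $T$ therefore gives
\begin{equation}\label{e2}
\big|p_0+hT(z_0)+\tfrac h2F(y_0)-\xi^\circ\big|\lesssim Lh^3B .
\end{equation}
On $[0,h]$ we have $d(y_t,y_0)\le E_1$. By \eqref{Tb}, $|T(z_t)-T(z_0)|\le2E_1+h|p_t-p_0|$ and $|T(z_0)|\le LhB$. Hence $|p_t-p_0|\lesssim Lh^2B+E_1+E_2$, and
\begin{equation}\label{e3}
|p_h-p_0-hT(z_0)|\lesssim E_0+E_1+E_2 .
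\end{equation}
Replacing $\frac h2F$ by $\frac\tau2F$ in \eqref{e1} and \eqref{e2} costs at most $CE_0$. So the position error in \eqref{l1} is at most $C(E_0+E_1)$, and both errors are at most $\Delta:=C(E_0+E_1+E_2)$. By \eqref{tilt}, \eqref{mom} and \eqref{diss},
\begin{equation}\label{act}
h\sB^2\,\E B^2+\int_0^h\E\big(|q|^2+|r|^2+\eps^2|\mathsf s_t|^2\big)(z_t)\,\d t\lesssim h(\sa^2+\eps^2K)+\eps J .
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{l2}.

\paragraph{Splitting the position error.}
Let $\hat\omega=\omega/\Omega$, with $\hat\omega=0$ if $\Omega=0$. This function is $1$-Lipschitz and has Gaussian mean at most $1$. So $e^{c\hat\omega^2}$ has bounded $L^4(\N)$ norm. Let $\mathcal A_t$ be the event $\log f_t(z_t)>1+c\,\hat\omega(p_t)^2$, and put
\[
\Delta'=C\Big(E_01_{\mathcal A_0}+\int_0^h|q(z_t)|1_{\mathcal A_t}\d t\Big),\qquad\Delta''=C(E_0+E_1)-\Delta' .
\]
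H\"older's inequality gives $\|\varphi(z_t)1_{\mathcal A_t^c}\|_{L^3}\lesssim\|\varphi\|_{L^4(\nu_*)}$ for every $\varphi$. Hence $\|\Delta''\|_{L^3}\lesssim h\sa$.

Since $f\log f\lesssim f\log f-f+1$ for $f\ge e$, we have $\E[(1+\hat\omega(p_t)^2)1_{\mathcal A_t}]\lesssim K$. Moreover, \eqref{om}, \eqref{omF} and \eqref{Tb} give $\omega(\xi-p_t)\le7h+\Omega E_2$. Therefore
\[
\Omega+(\omega(\xi)-1)_+\le\Omega\big(1+\hat\omega(p_t)+E_2\big)\qquad(0\le t\le h).
\]
Insert this in the definition of $\Delta'$. The term with $E_2$ contributes at most $\Omega\,\E\Delta^2$. By Young's inequality, the other terms contribute at most $C\Omega$ times the sum of $hK$ and the left side of \eqref{act}. This proves \eqref{l3}.\qed

\section{Proof of Lemma~\ref{block}}

By induction over the steps, all entropies and costs are finite. By Lemma~\ref{diam},
\begin{equation}\label{small}
\Omega(1+D+D^2)/\bar\omega\lesssim\eps^2 .
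\end{equation}
Unroll the recursion for $\xi$, and use \eqref{omF} together with
\[
L\,\frac{\tau(1+\eta)}{2(1-\eta)}\le\frac L\gamma\Big(1+\frac{\gamma^2h^2}{12}\Big)\le1 .
\]
For $l\ge k$ this gives
\begin{equation}\label{vel}
\omega(\xi_l)\le\eta^{l-k}\omega(\xi_k)+2+\omega(N_{k,l}).
\end{equation}
Here $N_{k,l}$ is a centered Gaussian built from $Z_k,\dots,Z_{l-1}$, with covariance $(1-\eta^{2(l-k)})\mathrm{Id}$. It is independent of everything constructed up to part 2 of step $k$. In the same way, $|F|\le LD$ gives $\E|\xi_k|^2\lesssim\mathsf m$.

\paragraph{Entropy.}
Entropy is the sum of the entropy of the position marginal and the mean conditional entropy of the velocity. We follow it through the four parts of a step.
\begin{itemize}
\item The flight lowers it by at least $J_k$.
\item The relocation applies a Markov kernel to the position alone, so by convexity the conditional term does not increase. By (K4), the marginal term drops by at least $\mathsf R/\beta$. It also drops by at least a fraction $\beta/(2\kappa)$ of the total entropy.
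\item The free refreshment multiplies the conditional term by at most $\eta$, by the Gaussian log-Sobolev inequality.
\item The steered refreshment adds at most $\E|c_k|^2/(2(1-\eta))$, by the chain rule, convexity and the formula for the relative entropy of shifted Gaussians.
\end{itemize}
Thus the entropy stays below $\bar K:=K_j+\mathsf C$ during the block, and
\begin{equation}\label{ent}
K_{j+1}+\mathsf J+\mathsf R/\beta\le K_j+\mathsf C .
\end{equation}
If there is no relocation, the free refreshment in each waiting step multiplies the entropy by at most $(1+\eta)/2\le\eta^{1/4}$. By \eqref{par}, the product of these factors is at most $\frac12$. So with or without a relocation, $K_{j+1}\le(1-\frac\beta{2\kappa})K_j+\mathsf C$. Averaging this with \eqref{ent} proves \eqref{b1}.

\paragraph{Positions.}
Let $S,S',S''$ be the sums of $\Delta_k,\Delta_k',\Delta_k''$ over the block. Right translations are isometries, so \eqref{inv} and \eqref{l1} show that during the waiting steps the distance grows only through the position errors and $\varrho$.

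For the last $n_0$ steps, interpolate the sampler by a curve $g(t)$ with piecewise constant velocity $\xi(t)$. Let $\phi(t)$ be the corresponding step function, and put $\chi(t)=1-\int_0^t\phi$. Up to the position errors, the auxiliary chain follows the curve $\hat g$ that starts at $g_{k_*}'$ and has velocity $\xi+\phi\zeta$. By \eqref{curves}, $d(\hat g(t),g(t))\le2|\zeta|$.

The curve $g(t)e^{-\chi(t)\zeta}$ also starts at $g_{k_*}'$, and it ends at $g_{(j+1)n}$. Its velocity is $\Ad_{e^{\chi\zeta}}\xi+\phi\zeta$, and $|\Ad_{e^{\chi\zeta}}\xi-\xi|\le\omega(\xi)|\zeta|$. So $\hat g$ ends within $\theta|\zeta|$ of the sampler, where
\[
\theta=\min\Big\{2,\ h\sum_{k_*<k\le(j+1)n}\omega(\xi_k)\Big\}.
\]
Since also $d_{j+1}\le D$, we obtain
\begin{equation}\label{pos}
\bar d\le2(d_j+S+\varrho),\qquad d_{j+1}\le\theta d_j+2(D\wedge S')+2(D\wedge S'')+2\varrho .
\end{equation}
By \eqref{l2}, $\E S^2\le n\sum_k\E\Delta_k^2\lesssim\Xi$. This proves \eqref{b2}.

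\paragraph{Cost of steering.}
By \eqref{l1} and \eqref{inv},
\begin{equation}\label{vd}
|v_k'-v_k-u_k|\le\Delta_k+hL\bar d,\qquad|c_k|\le|u_{k+1}-\eta u_k|+\Delta_k+2hL\bar d .
\end{equation}
The choice of $\phi_i$ gives $|u_k|\lesssim\bar d$ and $\sum_k|u_{k+1}-\eta u_k|^2\lesssim h\bar d^2$. Since $1-\eta\ge\gamma h/2$ and $n\gamma h\ge1$,
\[
\mathsf C\lesssim\gamma^{-1}(1+L^2t_*)\,\E\bar d^2+n\sum_k\E\Delta_k^2 .
\]
As $\gamma^{-1}\le t_*$ and $L^2\le\gamma$, \eqref{b3} follows from \eqref{b2}.

\paragraph{Weighted distance.}
We square the four terms bounding $d_{j+1}$ in \eqref{pos} and weight each by $\Gamma_{j+1}$.

\emph{First term.} Condition on the history up to the end of step $jn$. For $l>k_*$, \eqref{vel} and \eqref{par} show that $\omega(\xi_l)$ has conditional mean at most $3\Gamma_j$. Also $\Gamma_{j+1}\theta^2\le2\theta+4\omega(\xi_{(j+1)n+1})/\bar\omega$. Therefore
\[
\E[\Gamma_{j+1}\theta^2d_j^2]\le(6n_0h+12/\bar\omega)\mathsf D_j\le\mathsf D_j/16 .
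\]

\emph{Second term.} Put $\Pi=(\omega(\xi_{(j+1)n+1})-3)_+$, so that $\Gamma_{j+1}\le2+\Pi/\bar\omega$. By \eqref{vel}, the conditional mean of $\Pi$ after the flight of step $k$ is at most
\[
\Omega+(\omega(\xi_k+u_k)-1)_++\Omega|u_k| .
\]
The variable $\xi$ of Prop.~\ref{local} in that flight is $\xi_k+u_k$. So \eqref{l3} and \eqref{small} give
\begin{align*}
\E[\Gamma_{j+1}(D\wedge S')^2]&\le2\E S^2+\frac D{\bar\omega}\sum_k\E[\Pi\Delta_k']\\
&\lesssim\E S^2+\eps^2\big(t_*(\sa^2+\bar K)+\eps\mathsf J+\E[\bar dS]\big)\lesssim\Xi+\eps^2\mathsf D_j .
\end{align*}

\emph{Third term.} Use \eqref{vel} with $k=0$, H\"older's inequality, \eqref{small} and $\eta^n\le\frac12$:
\[
\E[\Gamma_{j+1}(D\wedge S'')^2]\lesssim\|S''\|_{L^3}^2+2^{-j}\E|\xi_0|\lesssim\Sigma_j .
\]

\emph{Fourth term.} Suppose the relocation occurs at step $k$. Then $u_k=0$, so $\omega(\xi_k)\le\omega(v_k')+1+\Omega\Delta_k$ by \eqref{l1}. Given $\bar g_k$, the variables $\varrho$ and $v_k'$ are independent. The entropy inequality and Gaussian concentration give
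\[
\E[\omega(v_k')\mid\bar g_k]\le\Omega\big(2+\KL(\Law(v_k'\mid\bar g_k)\,\|\,\N)\big).
\]
With \eqref{vel}, \eqref{small} and $\varrho\le D$, this yields
\[
\E[\Gamma_{j+1}\varrho^2]\lesssim\mathsf R+\frac\Omega{\bar\omega}\big(D^2\bar K+D\,\E[\Delta_k\varrho]\big)\lesssim\Xi .
\]

Altogether $\mathsf D_{j+1}\le(\frac18+C\eps^2)\mathsf D_j+C\Xi$. This is \eqref{b4} when the constant $c$ in \eqref{par} is small.\qed

\section{Proofs of Theorem~\ref{main}, Corollary~\ref{cor} and Theorem~\ref{lower}}

\begin{proof}[Proof of Thm.~\ref{main}]
Choose
\[
t_*=C_1\vartheta,\qquad\beta=\frac1{20C_0^2t_*},\qquad\eps=\frac\beta{2\sqrt\kappa\,t_*}.
\]
By the definition of $\vartheta$, we have $\gamma\vartheta\ge1$ and $\log\bar\omega\le C\gamma\vartheta+4\log C_1$. Also $\gamma h(n-n_0)\ge C_1\gamma\vartheta-1$. So for a large universal $C_1$, \eqref{par} holds whenever $h\le\eps\asymp\kappa^{-1/2}\vartheta^{-2}$.

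Let $\mathcal E_j=K_j+8C_0t_*\mathsf D_j$. Add \eqref{b1}, twice \eqref{b3}, and $8C_0t_*$ times \eqref{b4}:
\[
\mathcal E_{j+1}+\tfrac12(\mathsf J+\mathsf R/\beta)+\mathsf C\le\big(1-\tfrac\beta{4\kappa}\big)K_j+4C_0t_*\mathsf D_j+\frac\Xi{2\beta}.
\]
By the choice of $\eps$,
\[
\frac\Xi{2\beta}\le\tfrac12(\mathsf J+\mathsf R/\beta)+\frac\beta{8\kappa}(K_j+\mathsf C)+\frac{\Sigma_j}{2\beta}.
\]
Hence, for $j\ge1$,
\begin{equation}\label{rec}
\mathcal E_{j+1}+\tfrac12\mathsf C\le\big(1-\tfrac\beta{8\kappa}\big)\mathcal E_j+\frac{\Sigma_j}{2\beta}.
\end{equation}

In block $0$ we have $K_0=0$, so $K_1+\mathsf J\le\mathsf C$. Also $\bar d\le D$ and $\sum_k\E|u_{k+1}-\eta u_k|^2\lesssim h\,\E|u_1|^2\lesssim h\,\mathsf m$. By \eqref{vd} and \eqref{l2},
\[
\mathsf C\lesssim t_*\mathsf m+t_*^2\sa^2+t_*\eps\,\mathsf C .
\]
The last term is absorbed when $C_1$ is large. Moreover $\mathsf D_1\le D^2\E\Gamma_1\lesssim\mathsf m$, by \eqref{vel} and \eqref{small}. Thus $\mathcal E_1\lesssim t_*\mathsf m+t_*^2\sa^2$. Iterating \eqref{rec} gives
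\begin{equation}\label{fin}
\mathcal E_j+t_*\Sigma_j\lesssim t_*\mathsf m\,e^{-\beta j/(8\kappa)}+\kappa t_*^4\sa^2 .
\end{equation}

Let $k$ lie in a block $j\ge1$. By \eqref{rec} and \eqref{ent}, both $\bar K$ and $\Xi$ are at most a constant times the left side of \eqref{fin}. By \eqref{b2} and \eqref{vd}, so is the mean squared distance between $(g_k,v_k)$ and $(\bar g_k,v_k')$. By (K4), $W_2^2(\Law(\bar g_k,v_k'),\nu_*)\le2\kappa\bar K$. Therefore
\[
W_2^2(\Law(g_k,v_k),\nu_*)\lesssim\kappa t_*\mathsf m\,e^{-\beta j/(8\kappa)}+\kappa^2t_*^4\sa^2 .
\]
Since $j\ge kh/(2t_*)-1$ and $\sa\asymp\kappa^{1/4}\vartheta\sqrt m\,\sB$, this is the claim. For $k\le n$ the trivial bound $W_2^2\lesssim\mathsf m$ suffices.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor}]
The first bound is the position marginal of Thm.~\ref{main}. The map $\Phi(g,v)=(g,v+\frac\tau2F(g))$ is $2$-Lipschitz and sends $(g_k,v_k)$ to $(g_k,\xi_k)$. It satisfies $W_2(\Phi_\#\nu_*,\nu_*)\le\frac h2\sqrt{Lm}$, which gives the second bound. If $h>c\kappa^{-1/2}\vartheta^{-2}$, then Lemma~\ref{diam} gives $W_2(\Law(g_k),\pi)\le D\lesssim\kappa^2\vartheta^4\sqrt m\,h^2$.
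\end{proof}

\begin{proof}[Proof of Thm.~\ref{lower}]
(1) The function $\langle\xi,F(g)\rangle$ has mean $\frac\tau2\|F\|_{L^2(\pi)}^2>0$ under $\Phi_\#\nu_*$, and mean $0$ under $\nu_*$. Comparing these means along an optimal coupling gives
\[
\tfrac\tau2\|F\|_{L^2(\pi)}^2\le\big(\sigma\|F\|_{L^2(\pi)}+L\sqrt m\big)W_2(\Phi_\#\nu_*,\nu_*).
\]
By Thm.~\ref{main}, $\limsup_kW_2(\Law(g_k,\xi_k),\Phi_\#\nu_*)=O(h^2)$. The claim follows from the triangle inequality.

(2) The sampler is also the chain \eqref{sym} for the potential $(\tau/h)U$, with $\tau$ replaced by $h$. For that chain $\sB=Lh^2$, and the target is $\pi_h\propto e^{-(\tau/h)U}$. For small $h$, $\pi_h$ has log-Sobolev constant $\lambda/2$. As $\gamma\to\infty$ with $\G$ and $U$ fixed, we have $\sigma\sim\gamma$, $\kappa=O(\gamma^2)$ and $\vartheta=O(\log\gamma)$. So for large $\gamma$ and all small $h$, Thm.~\ref{main} gives
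\[
\limsup_kW_2(\Law(g_k),\pi_h)\le C_{\G,U}\,\gamma^{3/2}(\log\gamma)^3h^2 .
\]
On the other hand, $1-\tau/h=\gamma^2h^2/12+O(h^4)$. Testing against the Lipschitz function $U$ gives
\[
W_2(\pi_h,\pi)\ge\frac{\int U\,\d\pi_h-\int U\,\d\pi}{\|F\|_\infty}
=\frac{\operatorname{Var}_\pi(U)}{12\|F\|_\infty}\,\gamma^2h^2+O(h^4).
\]
For large $\gamma$ this coefficient of $h^2$ exceeds the previous one, and the claim follows.

(3) The coordinates are independent copies of the sampler on the circle, and $W_2^2$ is additive over product laws. Apply (2) on the circle. Finally, $L=1$ and $\Omega=0$, and $\lambda$ does not depend on $m$ by tensorization.
\end{proof}

\end{document}
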